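\documentclass{article}

\usepackage{amsmath,amssymb,amsthm,mathtools,bm}
\usepackage{tikz-cd}
\usepackage[square]{natbib}
\usepackage{fullpage}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=black]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{recollection}[definition]{Recollection}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\newtheorem{notation}[definition]{Notation}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\UU}{\mathcal{U}}
\newcommand{\eq}{\doteq}
\newcommand{\eqdef}{\coloneqq}
\newcommand{\bx}{{\bm{x}}}
\newcommand{\bz}{{\bm{0}}}
\newcommand{\bo}{{\bm{1}}}
\newcommand{\be}{{\bm{\varepsilon}}}
\newcommand{\face}[2]{#1\langle #2/\bx\rangle}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
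\newcommand{\dlam}[1]{\lambda^{\mathbb{I}}#1.\,}
\newcommand{\blam}[1]{\lambda^{\mathbf{2}}#1.\,}
\newcommand{\at}{\mathord{@}}
\newcommand{\Path}{\mathsf{Path}}
\newcommand{\Bridge}{\mathsf{Bridge}}
\newcommand{\Gel}{\mathsf{Gel}}
\newcommand{\gel}{\mathsf{gel}}
\newcommand{\ungel}{\mathsf{ungel}}
\newcommand{\extent}{\mathsf{extent}}
\newcommand{\ex}{\mathsf{ex}}
\newcommand{\coe}[1]{\mathsf{coe}_{#1}^{0\rightsquigarrow 1}}
\newcommand{\ua}{\mathsf{ua}}
\newcommand{\refl}{\mathsf{refl}}
\newcommand{\rel}{\mathsf{rel}}
\newcommand{\ra}{\mathsf{ra}}
\newcommand{\ideq}{\mathsf{ideq}}

\title{A Short Proof of Relativity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We give a short proof of Cavallo and Harper's \emph{relativity} theorem: in parametric cubical type theory,
  bridges between two types in the universe are equivalent to relations between them. The difficult step of
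  the existing proof builds a square of types with four prescribed sides. We show that two of those sides may
  be left arbitrary, because a single coercion along any such square derives the hard inverse condition from
  the easy one. The proof needs no analysis of bridges between equivalences, and it uses univalence only as a
  map from equivalences to paths, with no computation rule.
\end{abstract}

\section{Introduction}

The \emph{parametric cubical type theory} of \citet{ch19,ch21} has two kinds of line. Its \emph{paths} come
from cubical type theory \citep{cchm,afh18} and express equality. Its \emph{bridges} come from internal
parametricity \citep{bcm15} and express relatedness. Each kind has a principle describing its lines in the
universe $\UU$. For paths this is univalence. For bridges it is \emph{relativity} \citep[Theorem 9.3]{ch19},
which states that for all $A,B \in \UU$ the map
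\[
  \rel \eqdef \lambda C.\,\lambda\pair{a}{b}.\,\Bridge_{\bx.C\at\bx}(a,b)
  \;\in\; \Bridge_\UU(A,B) \to (A \times B \to \UU)
\]
is an equivalence.

The $\Gel$ type former supplies a candidate inverse $\ra$, and a path from $\rel(\ra(R))$ to $R$ is easy to
find. The work lies in finding a path from $\ra(\rel(C))$ to $C$. Such a path is a square of types. Two of its
sides are the two bridges, and the other two must be \emph{exactly} the constant paths at $A$ and $B$. Cavallo
and Harper meet this requirement in two stages. They build a bridge of equivalences whose endpoints are
exactly the identity equivalences, proof components included, using a result whose proof they call lengthy and
only sketch \citep[Corollary 6.10]{ch19}. They then pass that bridge through univalence, using the fact that
identity equivalences correspond to constant paths.

\paragraph{Theory}

We observe that the requirement can be ignored. Call a bridge $C$ \emph{fixed} if there is a path from
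$\ra(\rel(C))$ to $C$. This condition makes sense for bridges with any endpoints, so it can be coerced along a
path of bridges \emph{whose endpoints move}. By the easy inverse condition, every bridge of the form $\ra(R)$
is fixed. It therefore suffices to join $\ra(\rel(C))$ to $C$ by any square at all, and any equivalence between
the two at a generic bridge dimension gives one. What remains is two short lemmas, one for $\Gel$ and one for
$\extent$, each proved by writing down a term and reducing it.

\paragraph{Applications}

The argument reverses the original order of dependence. For types in $\UU$, the construction of bridges between
prescribed equivalences becomes a brief corollary of relativity.

\paragraph{Outline}

Section~\ref{sec:cubical} states the facts we need about paths, and Section~\ref{sec:rules} states the
primitive rules for bridges. As in \citep[\S\S8--9]{ch19}, relativity is a theorem derived from these rules,
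and we take them as the definition of the theory. We assume no derived result about bridges. The whole proof
is in Section~\ref{sec:relativity}. Section~\ref{sec:equiv} gives the corollary, and
Section~\ref{sec:related} compares the proof with earlier work.

\section{Imports from cubical type theory}
\label{sec:cubical}

We write $\Gamma \gg M \in A$ for typing and $\eq$ for exact equality. ``Type'' always means Kan type. We have
dependent functions, dependent pairs and path types, each with its $\beta$- and $\eta$-rules, and a universe
$\UU$, which is itself a type. Path dimensions are written $y,z$, with abstraction $\dlam{y}M$ and application
$P\at y$. We put $\refl(M) \eqdef \dlam{\_}M$, and we use pattern matching $\lambda\pair{a}{b}.M$ for functions
on pairs.

\begin{recollection}[Coercion]
  \label{rec:coe}
  Let $T_y$ be a type depending on a path dimension $y$. If $M \in T_0$, then $\coe{y.T_y}(M) \in T_1$
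  \citep{afh18}.
\end{recollection}

\begin{recollection}
  \label{rec:qequiv}
  A function is an \emph{equivalence} if its fibers are contractible, and $X \simeq Y$ is the type of
  equivalences from $X$ to $Y$. If $f \in X \to Y$ and $g \in Y \to X$ come with paths from $g(fu)$ to $u$ for
  all $u : X$ and from $f(gv)$ to $v$ for all $v : Y$, then $f$ is an equivalence
  \citep[Theorems 4.2.3 and 4.4.5]{hott}.
\end{recollection}

\begin{recollection}
  \label{rec:ua}
  For $X,Y \in \UU$ and $E \in X \simeq Y$, there is a path $\ua(E) \in \Path_\UU(X,Y)$, namely
  $\dlam{y}\mathsf{V}_y(X,Y,E)$ \citep{afh18}.
\end{recollection}

\section{Proof theory}
\label{sec:rules}

The rules below are the instances we use of the primitive rules in \citep[\S8]{ch19}. As in that paper, $\UU$
is closed under $\Bridge$- and $\Gel$-types.

\subsection{Structural}

Bridge dimensions are set in bold. They are variables $\bx$ or constants $\be \in \{\bz,\bo\}$. A context
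$\Gamma$ records term variables and bridge variables in their order of introduction, and in $(\Gamma,\bx)$ the
variable $\bx$ is fresh for everything in $\Gamma$. Path variables live in a separate context, which we leave
implicit, and their use carries no freshness condition. Exact equality is a congruence. Judgments are stable
under weakening, under substitution for term and path variables, and under taking faces: from
$\Gamma,\bx \gg \mathcal{J}$ we obtain $\Gamma \gg \face{\mathcal{J}}{\be}$.

\subsection[Bridge-types]{$\Bridge$-types}

Let $X$ be a type in context $(\Gamma,\bx)$, and let $\Gamma \gg M_\varepsilon \in \face{X}{\be}$ for
$\varepsilon = 0,1$.
\begin{description}
\item[($\Bridge$-F)] $\Bridge_{\bx.X}(M_0,M_1)$ is a type in context $\Gamma$, and it belongs to $\UU$ if $X$
  does. We omit the binder when $X$ does not depend on $\bx$.
\item[($\Bridge$-I)] If $\Gamma,\bx \gg P \in X$ and $\face{P}{\be} \eq M_\varepsilon$ for
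  $\varepsilon = 0,1$, then $\Gamma \gg \blam{\bx}P \in \Bridge_{\bx.X}(M_0,M_1)$.
\item[($\Bridge$-E)] If $\Gamma \gg Q \in \Bridge_{\bx.X}(M_0,M_1)$, then $\Gamma,\bx \gg Q\at\bx \in X$, with
  faces $Q\at\be \eq M_\varepsilon$.
\item[($\Bridge$-$\beta$, $\eta$)] For such $P$ and $Q$, we have $(\blam{\bx}P)\at\bx \eq P$ and
  $Q \eq \blam{\bx}Q\at\bx$.
\end{description}

\subsection{Extent}

The $\extent$ operator defines a function on a type $X$ varying in $\bx$ by three cases: an element of the left
face, an element of the right face, and a bridge. Let $X$ be a type in context $(\Gamma,\bx)$ and $Y$ a type in
context $(\Gamma,\bx,d:X)$, which we call the \emph{motive}. Suppose that
\begin{align*}
  \Gamma,\,a:\face{X}{\bz} &\gg N_0 \in \face{Y}{\bz}[a/d], \\
  \Gamma,\,b:\face{X}{\bo} &\gg N_1 \in \face{Y}{\bo}[b/d], \\
  \Gamma,\,a:\face{X}{\bz},\,b:\face{X}{\bo},\,p:\Bridge_{\bx.X}(a,b)
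    &\gg Q \in \Bridge_{\bx.Y[p\at\bx/d]}(N_0,N_1),
\end{align*}
and abbreviate $F_{\bm{r}}(M) \eqdef \extent_{\bm{r}}(M;\,a.N_0,\,b.N_1,\,a.b.p.Q)$.
\begin{description}
\item[($\ex$)] $\Gamma,\bx,d:X \gg F_\bx(d) \in Y$, with faces $F_\bz(a) \eq N_0$ and $F_\bo(b) \eq N_1$.
\item[($\ex$-$\beta$)] If $\Gamma,\bx \gg M \in X$, then
  $F_\bx(M) \eq Q[\face{M}{\bz}/a][\face{M}{\bo}/b][\blam{\bx}M/p]\at\bx$.
\end{description}

\subsection[Gel-types]{$\Gel$-types}

Let $\Gamma \gg A,B \in \UU$ and $\Gamma \gg R \in A \times B \to \UU$.
\begin{description}
\item[($\Gel$-F)] $\Gamma,\bx \gg \Gel_\bx(A,B,R) \in \UU$, with faces $\Gel_\bz(A,B,R) \eq A$ and
  $\Gel_\bo(A,B,R) \eq B$.
\item[($\Gel$-I)] If $M \in A$, $N \in B$ and $P \in R\pair{M}{N}$ in context $\Gamma$, then
  $\Gamma,\bx \gg \gel_\bx(M,N,P) \in \Gel_\bx(A,B,R)$, with faces $\gel_\bz(M,N,P) \eq M$ and
  $\gel_\bo(M,N,P) \eq N$.
\item[($\Gel$-E)] If $\Gamma,\bx \gg Q \in \Gel_\bx(A,B,R)$, then
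  $\Gamma \gg \ungel(\bx.Q) \in R\pair{\face{Q}{\bz}}{\face{Q}{\bo}}$.
\item[($\Gel$-$\beta$, $\eta$)] For such terms, $\ungel(\bx.\gel_\bx(M,N,P)) \eq P$ and
  $Q \eq \gel_\bx(\face{Q}{\bz},\face{Q}{\bo},\ungel(\bx.Q))$.
\end{description}

\section{Relativity}
\label{sec:relativity}

We work in an arbitrary context $\Gamma$ with $A,B \in \UU$.

\begin{notation}
  For $C \in \Bridge_\UU(A,B)$ and $R \in A \times B \to \UU$, set
  \begin{align*}
    \rel(C) &\eqdef \lambda\pair{a}{b}.\,\Bridge_{\bx.C\at\bx}(a,b) \;\in\; A \times B \to \UU, \\
    \ra_{A,B}(R) &\eqdef \blam{\bx}\Gel_\bx(A,B,R) \;\in\; \Bridge_\UU(A,B).
  \end{align*}
  We write $\ra$ for $\ra_{A,B}$. Relations $R,S \in A \times B \to \UU$ are \emph{isomorphic} if, in context
  $(\Gamma,a:A,b:B)$, there are functions $h_{a,b} \in R\pair{a}{b} \to S\pair{a}{b}$ and
  $k_{a,b} \in S\pair{a}{b} \to R\pair{a}{b}$ that are mutually inverse up to exact equality.
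\end{notation}

\begin{lemma}
  \label{lem:gel}
  For every $R \in A \times B \to \UU$, the relations $\rel(\ra(R))$ and $R$ are isomorphic.
\end{lemma}
\begin{proof}
  By ($\Bridge$-$\beta$), we have $\rel(\ra(R))\pair{a}{b} \eq \Bridge_{\bx.\Gel_\bx(A,B,R)}(a,b)$. Take
  \[
    h_{a,b}(q) \eqdef \ungel(\bx.q\at\bx), \qquad k_{a,b}(p) \eqdef \blam{\bx}\gel_\bx(a,b,p).
  \]
  Then $h_{a,b}(k_{a,b}(p)) \eq p$ by the $\beta$-rules for $\Bridge$ and $\Gel$, and
  $k_{a,b}(h_{a,b}(q)) \eq \blam{\bx}q\at\bx \eq q$ by their $\eta$-rules.
\end{proof}

The next lemma makes no claim about the faces of the equivalence it produces.

\begin{lemma}
  \label{lem:pointwise}
  Let $C,D \in \Bridge_\UU(A,B)$. If $\rel(C)$ and $\rel(D)$ are isomorphic, then there is a term
  $\Gamma,\bx \gg E \in C\at\bx \simeq D\at\bx$.
\end{lemma}
\begin{proof}
  Let $h,k$ be the isomorphism. In context $(\Gamma,\bx)$, define
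  \begin{align*}
    H_\bx &\eqdef \lambda d.\,\extent_\bx(d;\,a.a,\,b.b,\,a.b.p.h_{a,b}(p)) \;\in\; C\at\bx \to D\at\bx, \\
    K_\bx &\eqdef \lambda d.\,\extent_\bx(d;\,a.a,\,b.b,\,a.b.p.k_{a,b}(p)) \;\in\; D\at\bx \to C\at\bx.
  \end{align*}
  On the faces, $K_\bz(H_\bz a) \eq a$ and $K_\bo(H_\bo b) \eq b$. In context
  $(\Gamma,\,a:A,\,b:B,\,p:\rel(C)\pair{a}{b},\,\bx)$, two uses of ($\ex$-$\beta$), each simplified by
  ($\Bridge$-E) and ($\Bridge$-$\eta$), give
  \[
    K_\bx(H_\bx(p\at\bx)) \;\eq\; K_\bx(h_{a,b}(p)\at\bx) \;\eq\; k_{a,b}(h_{a,b}(p))\at\bx \;\eq\; p\at\bx.
  \]
  Reflexivity therefore proves all three cases of ($\ex$) for the motive
  $Y \eqdef \Path_{C\at\bx}(K_\bx(H_\bx d),d)$:
  \[
    \Gamma,\,\bx,\,d:C\at\bx \;\gg\;
    \extent_\bx\bigl(d;\,a.\refl(a),\,b.\refl(b),\,a.b.p.\blam{\bx}\refl(p\at\bx)\bigr) \in Y.
  \]
  Exchanging $(C,h)$ with $(D,k)$ gives the paths for the other composite. So $H_\bx$ is an equivalence by
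  Recollection~\ref{rec:qequiv}.
\end{proof}

\begin{theorem}[Relativity]
  \label{thm:relativity}
  The map $\lambda C.\,\rel(C) \in \Bridge_\UU(A,B) \to (A \times B \to \UU)$ is an equivalence.
\end{theorem}
\begin{proof}
  We apply Recollection~\ref{rec:qequiv} with inverse $\ra$. Given $R : A \times B \to \UU$,
  Lemma~\ref{lem:gel} provides equivalences $e_{a,b} \in \rel(\ra(R))\pair{a}{b} \simeq R\pair{a}{b}$. The
  first inverse condition is then witnessed by
  \[
    \alpha(R) \eqdef \dlam{z}\lambda\pair{a}{b}.\,\ua(e_{a,b})\at z
    \;\in\; \Path_{A \times B \to \UU}(\rel(\ra(R)),R).
  \]

  For the second, let $C : \Bridge_\UU(A,B)$ and put $G \eqdef \ra(\rel(C))$. The relations $\rel(G)$ and
  $\rel(C)$ are isomorphic by Lemma~\ref{lem:gel}, so Lemma~\ref{lem:pointwise} gives
  $\Gamma,\bx \gg E \in G\at\bx \simeq C\at\bx$. For a fresh path dimension $y$, let
  $S_y \eqdef \ua(E)\at y$, an element of $\UU$ in context $(\Gamma,\bx)$. In context $\Gamma$, define
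  \[
    A_y \eqdef \face{S_y}{\bz}, \qquad B_y \eqdef \face{S_y}{\bo}, \qquad
    C_y \eqdef \blam{\bx}S_y \;\in\; \Bridge_\UU(A_y,B_y).
  \]
  With $\bx$ running across and $y$ running down, these form a square.
  \[
    \begin{tikzcd}[column sep=5em,row sep=2.5em]
      A \arrow[r,"G\at\bx"] \arrow[d,"A_y"'] \arrow[dr,phantom,"S_y"] & B \arrow[d,"B_y"] \\
      A \arrow[r,"C\at\bx"'] & B
    \end{tikzcd}
  \]
  Since $S_0 \eq G\at\bx$ and $S_1 \eq C\at\bx$, the rules ($\Bridge$-E) and ($\Bridge$-$\eta$) show that
  $(A_y,B_y,C_y)$ is exactly $(A,B,G)$ at $y=0$ and exactly $(A,B,C)$ at $y=1$. Hence the line of types
  \[
    T_y \eqdef \Path_{\Bridge_\UU(A_y,B_y)}\bigl(\ra_{A_y,B_y}(\rel(C_y)),\,C_y\bigr)
  \]
  has endpoints
  \[
    T_0 \eq \Path_{\Bridge_\UU(A,B)}(\ra(\rel(G)),G), \qquad
    T_1 \eq \Path_{\Bridge_\UU(A,B)}(\ra(\rel(C)),C).
  \]
  Now $\alpha(\rel(C))$ is a path from $\rel(G)$ to $\rel(C)$, so its image under $\ra$ is a path from
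  $\ra(\rel(G))$ to $G$. This is an element of $T_0$, and
  \[
    \coe{y.T_y}\bigl(\dlam{z}\ra(\alpha(\rel(C))\at z)\bigr) \;\in\; T_1
  \]
  is the second inverse condition.
\end{proof}

\begin{remark}
  The proof never examines the loops $A_y$ and $B_y$. This is why it needs only the type of $\ua$, which
  \citet{op17} call \emph{naive univalence}, and no law governing it. The $\eta$-rule for $\extent$ is not used
  either. Outside the imports of Section~\ref{sec:cubical}, the only Kan operation is the final coercion. Like
  any coercion over a $\Bridge$-type, it is implemented by compositions with constraints on a bridge
  dimension. The proof depends only on the rule that $\Bridge$-types are Kan, which the original proof also
  uses.
\end{remark}

\section{Bridges of equivalences}
\label{sec:equiv}

We now recover \citep[Corollary 6.10]{ch19} for types in $\UU$, which is the case on which the original proof
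of relativity rests. Here we do use full univalence, in the standard form that $(X:\UU) \times (A \simeq X)$ is
contractible for every $A \in \UU$ \citep[Axiom 2.10.3 and Lemma 3.11.8]{hott}. We write $\ideq(A)$ for the
identity equivalence, and we apply equivalences as functions.

\begin{corollary}
  Let $C \in \Bridge_\UU(A,B)$, $D \in \Bridge_\UU(A',B')$, $E_0 \in A \simeq A'$ and $E_1 \in B \simeq B'$.
  Suppose that $\rel(C)\pair{a}{b} \simeq \rel(D)\pair{E_0a}{E_1b}$ for all $a:A$ and $b:B$. Then
  $\Bridge_{\bx.\,C\at\bx \simeq D\at\bx}(E_0,E_1)$ is inhabited.
\end{corollary}
\begin{proof}
  The statement, quantified over $C$, $D$ and the hypothesis, is a type depending on the pairs
  $\pair{A'}{E_0}$ and $\pair{B'}{E_1}$. By contractibility and coercion, we may take these to be
  $\pair{A}{\ideq(A)}$ and $\pair{B}{\ideq(B)}$. Applying $\ua$ pointwise to the hypothesis then gives a path
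  from $\rel(C)$ to $\rel(D)$. By Theorem~\ref{thm:relativity}, there is a path $W$ from $C$ to $D$ in
  $\Bridge_\UU(A,B)$. Coerce $\blam{\bx}\ideq(C\at\bx)$ along
  $z.\,\Bridge_{\bx.\,C\at\bx \simeq (W\at z)\at\bx}(\ideq(A),\ideq(B))$.
\end{proof}

\section{Related and future work}
\label{sec:related}

\paragraph{Parametric type theory}

The operators $\Bridge$, $\extent$ and $\Gel$ are binary forms of operators due to \citet{bcm15}. The
relativity theorem and the inverse $\ra$ are due to \citet{ch19}, and we keep the elementary parts of their
argument. Our Lemma~\ref{lem:gel} is their Lemma 9.2, and we prove the first inverse condition as they do. The
maps in Lemma~\ref{lem:pointwise} are special cases of those in their Corollary 6.10. Proving an equation by
$\extent$ with reflexivity in each case is the idea of their Remark 6.8.

Our contribution is the coercion that yields the second inverse condition. It replaces all of the following
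steps of the original proof:
\begin{enumerate}
\item exchanging paths of bridges with bridges of paths (their Theorem 6.2);
\item applying univalence under a $\Bridge$-type, and matching constant paths with identity equivalences at
  its endpoints;
\item reindexing a family of equivalences of bridge types along the inverses of two endpoint equivalences, and
  proving inverse laws that lie over the inverse laws at the endpoints;
\item using that being an equivalence is a proposition, together with a composition in the type of
  equivalences, to correct the faces of the result.
\end{enumerate}
Steps 3 and 4 belong to their Corollary 6.10. Specializing that corollary to identity equivalences would
remove step 3, but the other three steps would remain. The journal version \citep{ch21} makes the same sequence
of reductions, with its Proposition 2.3 in the role of the corollary. \citet{vnd24} give the first mechanized
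proof of relativity, which as far as we know follows that plan too.

\citet{vnd25} study the nullary theory, where bridges have no endpoints, and obtain nullary relativity by
erasing the endpoints from the binary proof. No boundary problem arises there. Our argument shows that the
boundary problem of the binary case costs only one coercion.

\paragraph{Cubical type theory}

Passing to a total space in order to avoid a coherence condition is a familiar technique in univalent type
theory. Our coercion is a direct form of the fact that a fiberwise map is an equivalence when its map on total
spaces is one \citep[Theorem 4.7.7]{hott}. Here the base is $\UU \times \UU$, the type of possible endpoints.
Cavallo and Harper themselves use that fact for another purpose, to recognize bridge-discrete types
\citep[\S10]{ch19}. A related argument underlies Licata's observation that $\ua$ and its computation rule imply
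full univalence; see \citep[Theorem 3.5]{op17}.

\paragraph{Directed type theory}

\citet{gwb24} prove directed univalence in a form with free endpoints, comparing maps from the interval into a
universe with triples of two types and a function. Their proof also compares a family with its glued
replacement at each point of the interval. Their interval is a type and their universe classifies covariant
families, so the comparison is carried out by means different from Lemma~\ref{lem:pointwise}.

\paragraph{Future work}

The proof given here has not been machine-checked. All of its terms are explicit, and a natural next step is to
transcribe them into the proof assistant of \citet{vnd24}.

\end{document}
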